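\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\Car}{\mathcal C}
\newcommand{\Li}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\ow}{\overline w}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Optimal kernel regularity on Hardy spaces]{The optimal kernel regularity for multilinear Calder\'on--Zygmund operators on weighted and variable Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
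For arbitrary exponents $0<p_k<\infty$ and weights $w_k\in A_\infty$, we find the critical kernel regularity for multilinear Calder\'on--Zygmund operators to map $H^{p_1}(w_1)\times\dots\times H^{p_m}(w_m)$ into a weighted Lebesgue space and, under a cancellation condition, into a weighted Hardy space. Above the critical value every operator is bounded, and below it some operator is not. In terms of the Muckenhoupt indices $r_{w_k}$, regularity $\sigma>\sum_k n(r_{w_k}/p_k-1)_+$ suffices for both targets, and for power weights it is also necessary. We also find the critical regularity for variable Hardy spaces. These results sharpen theorems of Cruz-Uribe, Moen and Nguyen.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how smooth the kernel of a multilinear Calder\'on--Zygmund operator ($m$-CZO) must be for the operator to act on weighted Hardy spaces. For $z=(x,y_1,\dots,y_m)\in(\R^n)^{m+1}$ put $\Delta(z)=\sum_k|x-y_k|$. Let $K$ be defined where $\Delta>0$, and suppose that for some $\delta>0$,
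\begin{equation}\label{standard}
|K(z)|\le \frac{A}{\Delta(z)^{mn}},\qquad |K(z)-K(z')|\le \frac{A|z-z'|^\delta}{\Delta(z)^{mn+\delta}}\quad\text{if } |z-z'|\le\frac{\Delta(z)}{4m}.
\end{equation}
An $m$-CZO with kernel $K$ is an $m$-linear operator $T$, bounded from $L^{u_1}\times\dots\times L^{u_m}$ to $L^u$ for some $1<u_k<\infty$ with $1/u=\sum1/u_k$, such that
\[T(\vec f)(x)=\int K(x,\vec y)f_1(y_1)\cdots f_m(y_m)\,d\vec y\]
for $f_k\in L^\infty_c$ and a.e.\ $x\notin\bigcap_k\supp f_k$. Let $\sigma>0$ and let $L$ be the largest integer less than $\sigma$. We say that $T$ has \emph{regularity $\sigma$} if, for each $k$,
\begin{equation}\label{reg}
|\partial_{y_k}^\alpha K(z)|\le \frac{A}{\Delta(z)^{mn+|\alpha|}}\ \ (|\alpha|\le L),\qquad
|\partial_{y_k}^\alpha K(z)-\partial_{y_k}^\alpha K(z')|\le\frac{A|z-z'|^{\sigma-L}}{\Delta(z)^{mn+\sigma}}\ \ (|\alpha|=L),
\end{equation}
where $z'$ is as in \eqref{standard} and differs from $z$ only in $y_k$. The usual bounds on the derivatives of $K$ through order $N$ imply regularity $N$.

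Let $\A_N$ be the set of bounded, compactly supported functions whose moments vanish through order $N$. To map into a Hardy space, $T$ should satisfy, for some $N$ and suitable $\beta$,
\begin{equation}\label{can}
\int x^\beta\,T(a_1,\dots,a_m)(x)\,dx=0\qquad(a_1,\dots,a_m\in\A_N).
\end{equation}
Regularity $\sigma$ makes this integral converge absolutely when $|\beta|<(m-1)n+\sigma$ and $N\ge\sigma$.

Grafakos and Torres \cite{GT} developed the Lebesgue space theory of $m$-CZOs. Bounds from products of Hardy spaces into $L^p$ are due to Grafakos and Kalton \cite{GK}. Bounds into $H^p$ are due to Hart and Lu \cite{HL} and to Grafakos, Nakamura, Nguyen and Sawano \cite{GNNS}. Early weighted estimates appear in \cite{LXY,XY}. The work closest to ours is that of Cruz-Uribe, Moen and Nguyen \cite{CMN}. Let $0<p_k<\infty$ and $w_k\in A_\infty$, and set
\[\frac1p=\sum_{k=1}^m\frac1{p_k},\qquad \ow=\prod_{k=1}^m w_k^{p/p_k},\qquad r_w=\inf\{r>1:w\in A_r\}.\]
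They proved that $T:\prod_kH^{p_k}(w_k)\to L^p(\ow)$ if $K$ has
\begin{equation}\label{old}
N\ge \max_k\big\lfloor mn(r_{w_k}/p_k-1)\big\rfloor_++(m-1)n
\end{equation}
derivatives. (For $m=1$ one should read $N+1$ derivatives, as in their proof.) For the target $H^p(\ow)$ they assume \eqref{can} through order $s_{\ow}=\lfloor n(r_{\ow}/p-1)\rfloor_+$, and they require more than $s_{\ow}+n$ further derivatives. Tan \cite{Tan} extended these results to ball quasi-Banach function spaces, under conditions of the same form. For the linear theory see \cite{ST,CMN2}, and the recent paper of Conde Alonso, Lorist and Rey \cite{CLR}, which obtains quantitative weighted bounds by sparse domination.

\medskip

To state our theorems we need some indices. Let $\D$ be the dyadic cubes, write $\av f_Q$ for the average of $f$ on $Q$, and set $p'=\infty$ if $p\le1$. For $R\in\D$ and $i\ge0$ let
\[\D_i(R)=\{P\in\D: P\subset 3R,\ 2^{-i}\ell(R)\le\ell(P)\le\ell(R)\}.\]
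Fix for the moment any $w\in A_\infty$ and $0<p<\infty$. If $p>1$, call $P\in\D$ \emph{$i$-light} if $\av w_P\le\frac12\av w_Q$ for some dyadic $Q\supset P$ with $\ell(Q)\le2^i\ell(P)$. If $p\le1$, call every cube $i$-light. Let $\Li_i(R)$ be the set of $i$-light cubes in $\D_i(R)$. Define
\[\Gamma_i(w,p;R)=\bigg\|\bigg\{\frac{|P|}{|R|}\Big(\frac{w(R)}{w(P)}\Big)^{1/p}\bigg\}_{P\in\D_i(R)}\bigg\|_{\ell^{p'}},\]
and define $\Gamma_i^\flat(w,p;R)$ in the same way with $\Li_i(R)$ in place of $\D_i(R)$. For $p>1$, $\Gamma_i$ is a version of the $A_p$ characteristic that sees only $i$ generations of cubes. Put
\[\Gamma_i^*(w,p)=\sup_{R\in\D}\Gamma_i(w,p;R),\qquad \gamma(w,p)=\limsup_{i\to\infty}\frac{\log_2\Gamma_i^*(w,p)}i.\]
For a non-negative sequence $c$ on $\D$ we use the Carleson norms
\[\|c\|_{\Car_q}=\sup_{Q\in\D}\Big(\frac1{|Q|}\sum_{R\subset Q}c(R)^q|R|\Big)^{1/q},\qquad\|c\|_{\Car_\infty}=\sup_Rc(R).\]
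For $\tau\in\{1,2\}$ and $\emptyset\ne J\subset\{1,\dots,m\}$, let $1/p_J=\sum_{k\in J}1/p_k$ and $1/q(J,\tau)=(1/\tau-1/p_J)_+$. The two critical exponents are
\[\sigma_\tau=\limsup_{i\to\infty}\frac{\log_2B_{\tau,i}}{i},\qquad\text{where}\quad B_{\tau,i}=1+\max_J\Big\|\prod_{k\in J}\Gamma_i^\flat(w_k,p_k;\cdot)\Big\|_{\Car_{q(J,\tau)}}.\]
We show in Lemma~\ref{indices} that
\begin{equation}\label{chain}
\max_k\gamma(w_k,p_k)\le\sigma_2\le\sigma_1\le\sum_k\gamma(w_k,p_k),\qquad \gamma(w,p)\le n\Big(\frac{r_w}p-1\Big)_+.
\end{equation}

The first theorem concerns Lebesgue targets.

\begin{theorem}\label{thm1}
Let $m\ge1$, $0<p_1,\dots,p_m<\infty$ and $w_1,\dots,w_m\in A_\infty$.
\begin{enumerate}
\item[(a)] If $\sigma>\sigma_1$, then every $m$-CZO of regularity $\sigma$ satisfies
\[T:H^{p_1}(w_1)\times\dots\times H^{p_m}(w_m)\to L^p(\ow).\]
\item[(b)] If $0<\sigma<\sigma_1$, then some $m$-CZO of regularity $\sigma$ does not.
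\end{enumerate}
\end{theorem}

Since $\sigma_2\le\sigma_1$, the second theorem shows that Hardy targets need no additional smoothness.

\begin{theorem}\label{thm2}
With the same exponents and weights, let $s=\lfloor\gamma(\ow,p)\rfloor$.
\begin{enumerate}
\item[(a)] If $\sigma>\sigma_2$, then $s<(m-1)n+\sigma$, and every $m$-CZO of regularity $\sigma$ for which \eqref{can} holds when $|\beta|\le s$ satisfies
\[T:H^{p_1}(w_1)\times\dots\times H^{p_m}(w_m)\to H^p(\ow).\]
\item[(b)] If $0<\sigma<\sigma_2$, then some $m$-CZO of regularity $\sigma$ satisfies \eqref{can} for all $|\beta|<(m-1)n+\sigma$, but maps this product into neither $L^p(\ow)$ nor $H^p(\ow)$.
\item[(c)] If $\gamma(\ow,p)$ is not an integer, then for each $\sigma>s$ some $m$-CZO of regularity $\sigma$ satisfies \eqref{can} for $|\beta|<s$, but does not map this product into $H^p(\ow)$.
\end{enumerate}
\end{theorem}

If only the indices $r_{w_k}$ are prescribed, the answer is explicit and includes the endpoint.

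\begin{theorem}\label{thm3}
Fix $0<p_k<\infty$, $1\le r_k<\infty$ and $\sigma>0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\sigma>\sum_{k=1}^mn(r_k/p_k-1)_+$;
\item[(ii)] every $m$-CZO of regularity $\sigma$ maps $\prod_kH^{p_k}(w_k)$ into $L^p(\ow)$ whenever $r_{w_k}\le r_k$ for all $k$;
\item[(iii)] the same is true for the particular weights $w_k=|x|^{n(r_k-1)}$.
\end{enumerate}
For the weights in {\rm(iii)} and $\sigma$ as in {\rm(i)}, an $m$-CZO of regularity $\sigma$ maps $\prod_kH^{p_k}(w_k)$ into $H^p(\ow)$ if and only if \eqref{can} holds for all $|\beta|\le n(\sum_kr_k/p_k-1)$.
\end{theorem}

\begin{remark}
Compared with \eqref{old}, the term $(m-1)n$ disappears, and $m$ times the largest index is replaced by the sum of the indices. Also, $s\le s_{\ow}$. The choice $r_k=1$ is the unweighted case. For instance, a H\"older continuous kernel and \eqref{can} for $|\beta|\le(m-1)n$ give $T:H^1\times\dots\times H^1\to H^{1/m}$, whereas \cite{CMN} requires more than $(2m-1)n$ derivatives.
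\end{remark}

\begin{remark}\label{simple}
If $m=1$, or if $1/p_k+1/p_l\ge1$ for all $k\ne l$, the Carleson norms can be dispensed with:
\[\sigma_1=\sigma_2=\limsup_{i\to\infty}\frac1i\log_2\sup_R\prod_k\Gamma_i(w_k,p_k;R).\]
The upper bounds in \eqref{chain} can be strict. Let $a>0$. For $w=|x_1|^a$ we have $\gamma(w,1)=a$, while $n(r_w-1)=na$. For $w_1=\min(|x|,1)^a$, $w_2=\max(|x|,1)^a$ and $p_1=p_2=1$, each of $\gamma(w_1,1)$, $\gamma(w_2,1)$ and $\sigma_1$ equals $a$.
\end{remark}

\begin{remark}
For general weights we do not characterize the borderline cases $\sigma=\sigma_1$ and $\sigma=\sigma_2$. At $\sigma=\sigma_1$ the outcome depends on the weights: boundedness fails for the weights of Theorem~\ref{thm3}, and holds for those of Remark~\ref{endpoint}.
\end{remark}

The last theorem treats variable Hardy spaces \cite{CW,NS}. Here $q_-$ and $q_+$ are the infimum and supremum of $q(\cdot)$.

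\begin{theorem}\label{thm4}
Let $q_1(\cdot),\dots,q_m(\cdot)$ be log-H\"older continuous, locally and at infinity, with $0<(q_k)_-\le(q_k)_+<\infty$. Put $1/q(\cdot)=\sum_k1/q_k(\cdot)$ and $\Sigma=\sum_kn(1/(q_k)_--1)_+$. If $\sigma>\Sigma$, then every $m$-CZO of regularity $\sigma$ maps $\prod_kH^{q_k(\cdot)}$ into $L^{q(\cdot)}$. It maps this product into $H^{q(\cdot)}$ if \eqref{can} holds for $|\beta|\le n(1/q_--1)$. If $0<\sigma<\Sigma$, both conclusions fail for some $m$-CZO of regularity $\sigma$ that satisfies \eqref{can} for all $|\beta|<(m-1)n+\sigma$.
\end{theorem}

As in \cite{GK,CMN}, we expand each $f_k$ in atoms and use the cancellation of the smallest atom. We then split $T(\vec a)$ into pieces at every scale, and estimate together all pieces that live $i$ generations above their smallest atom. The resulting positive operator has norm at most $B_{\tau,i}$, up to a power of $i$, and wavelet examples show that this is attained. Several tools are borrowed. The sequence spaces and Lemma~\ref{carleson} come from Frazier and Jawerth \cite{FJ}. Lemma~\ref{light}(a) is a variant of the summation conditions in \cite{FKP,Buc}. The correction of moments in Lemma~\ref{pieces} follows Taibleson and Weiss \cite{TW}. Indices finer than $r_w$ have been used before, for example the doubling exponents in \cite{ST} and the $A_p$-dimensions in \cite{BHYY}.

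Section~\ref{sec2} deals with weights and Hardy spaces, and Section~\ref{sec3} contains the main estimates. The four theorems are proved in Sections~\ref{sec4}--\ref{sec7}. We write $M$ for the Hardy--Littlewood maximal operator, and $M_w$ for the maximal operator over cubes with respect to $w\,dx$. Constants implied by $\lesssim$ and $\approx$ may depend on the weights, the exponents and the Calder\'on--Zygmund constants of $T$. They never depend on $i$, the cubes or the functions.

\section{Weights and weighted Hardy spaces}\label{sec2}

\subsection*{Weights and sequences}
If $w\in A_r$ and $E\subset Q$, then $w(Q)/w(E)\lesssim(|Q|/|E|)^r$; in particular $w$ is doubling. Moreover, $w\in A_\infty$ if and only if $\av w_Q\lesssim\exp\av{\log w}_Q$ for all cubes. By the inequalities of H\"older and Jensen, it follows that $\ow\in A_\infty$ and
\begin{equation}\label{RH}
\ow(Q)^{1/p}\approx\prod_kw_k(Q)^{1/p_k}.
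\end{equation}

Let $w\in A_\infty$ and $0<p<\infty$. The weighted Fefferman--Stein inequality \cite{AJ} gives, for sets $E_j$ and numbers $\mu_j\ge0$,
\begin{equation}\label{FS}
\Big\|\sum_j\mu_j(M\chi_{E_j})^U\Big\|_{L^p(w)}\lesssim\Big\|\sum_j\mu_j\chi_{E_j}\Big\|_{L^p(w)},\qquad U>\max(1,r_w/p).
\end{equation}
By \cite[Lemma 3.4]{CMN} and the reverse H\"older inequality, there is $1<u<\infty$ such that for $g_j\ge0$ supported in cubes $Q_j$,
\begin{equation}\label{GK}
\Big\|\sum_jg_j\Big\|_{L^p(w)}\lesssim\Big\|\sum_j\av{g_j^u}_{Q_j}^{1/u}\chi_{Q_j}\Big\|_{L^p(w)}.
\end{equation}

For a non-negative sequence $c$ on $\D$, put
\[\|c\|_{p,t,w}=\Big\|\Big(\sum_Rc(R)^t\chi_R\Big)^{1/t}\Big\|_{L^p(w)},\]
with a supremum if $t=\infty$. This quantity decreases in $t$, and its $\min(p,1)$-th power is subadditive when $t\ge1$. For $t<\infty$, \eqref{FS} shows that we get an equivalent quantity on replacing each $R$ by a set $E_R\subset CR$ with $|E_R|\gtrsim|R|$. The norm $\|c\|_{\Car_q}$ decreases in $q$, because it dominates $\|c\|_{\Car_\infty}$.

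\begin{lemma}\label{carleson}
If $1/\tau=1/q+1/t$ and $\tau<\infty$, then $\|cb\|_{p,\tau,w}\lesssim\|c\|_{\Car_q}\|b\|_{p,t,w}$.
\end{lemma}

\begin{proof}
We may assume $q<\infty$ and $\|c\|_{\Car_q}=1$. Let $E_R=\{x\in R:\sum_{P\subset R}c(P)^q\chi_P(x)\le2\}$. Then $|E_R|\ge|R|/2$. In any finite set of cubes $R$ with $x\in E_R$ there is a largest one, so $\sum_Rc(R)^q\chi_{E_R}\le2$. Replace $\chi_R$ by $\chi_{E_R}$ and apply H\"older's inequality pointwise.
\end{proof}

Call $\mathcal P\subset\D$ \emph{$\Lambda$-Carleson} if its indicator has $\Car_1$ norm at most $\Lambda$. If $c$ is supported on such a family and $F\ge0$, the lemma and its proof give
\begin{equation}\label{packing}
\|c\|_{p,1,w}\lesssim\Lambda^{1/p'}\|c\|_{p,p,w},\qquad\sum_{P\in\mathcal P}|P|\inf_PF\lesssim\Lambda\int F.
\end{equation}

\begin{lemma}\label{light}
Let $w\in A_\infty$ and $0<p<\infty$.
\begin{enumerate}
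\item[(a)] If $p>1$, the $i$-light cubes form a $C(1+i)^2$-Carleson family.
\item[(b)] $\Gamma_i(w,p;R)\le\Gamma^\flat_i(w,p;R)+C(1+i)$, and $\|\Gamma_i^\flat(w,p;\cdot)\|_{\Car_{p'}}\lesssim(1+i)^3\Gamma_i^*(w,p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $Q\in\D$. Let $W_j$ be the function on $Q$ obtained by averaging $w$ over the subcubes of generation $j\ge0$, and let $I_j=\int_Q\log W_j$. By Jensen's inequality $I_j$ decreases, and $I_0-I_j\le C|Q|$ since $w\in A_\infty$. Let $\Psi(t)=t-1-\log t\ge0$. Since $\int_QW_{j+l}/W_j=|Q|$,
\[\sum_{j\ge0}\int_Q\Psi(W_{j+l}/W_j)=\sum_{j\ge0}(I_j-I_{j+l})\le Cl|Q|.\]
As $\Psi\ge\Psi(1/2)>0$ on $(0,1/2]$, this gives $\sum_j|\{W_{j+l}\le W_j/2\}|\lesssim l|Q|$. Sum over $1\le l\le i$. This accounts for all light subcubes of $Q$ except those in the first $i$ generations, whose total measure is at most $i|Q|$.

(b) This is trivial for $p\le1$, so let $p>1$. Then
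\begin{equation}\label{Gform}
|R|\,\Gamma_i(w,p;R)^{p'}=\sum_{P\in\D_i(R)}|P|\big(\av w_R/\av w_P\big)^{p'-1}.
\end{equation}
Compare $P$ with its ancestor of side $\ell(R)$ and use doubling. This gives
\begin{equation}\label{heavy}
\av w_P\gtrsim\av w_R\qquad\text{for }P\in\D_i(R)\setminus\Li_i(R),
\end{equation}
and the first claim follows. Now let $S$ be a maximal cube of $\Li_i(R)$. Either $\ell(S)=\ell(R)$, or \eqref{heavy} applies to the parent of $S$. In both cases $\av w_S\gtrsim\av w_R$. Every $P\in\Li_i(R)$ belongs to $\D_i(S)$ for such an $S$. Hence by \eqref{Gform},
\[|R|\,\Gamma_i^\flat(w,p;R)^{p'}\lesssim\Gamma_i^*(w,p)^{p'}\sum_{S\in\Li_i(R)}|S|.\]
Sum over $R\subset Q$. Each $S$ lies in $3Q$ and occurs at most $3^n(1+i)$ times, so (a) finishes the proof.
\end{proof}

\begin{lemma}\label{indices}
The inequalities \eqref{chain} hold, and $\gamma(\ow,p)\le(m-1)n+\sigma_2$.
\end{lemma}

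\begin{proof}
Let $r>\max(r_w,p)$. If $p\le1$, the $A_r$ property gives $\Gamma_i^*(w,p)\lesssim2^{in(r/p-1)}$ at once. If $p>1$, put $t_P=\av w_R/\av w_P$. Then $t_P\lesssim2^{in(r-1)}$. Also $\sum_{P\in\D_i(R)}|P|t_P^{r'-1}\lesssim(1+i)|R|$, by Jensen's inequality and the $A_r$ condition. Since $(r-1)(p'-r')=p'(r/p-1)$, \eqref{Gform} gives $\Gamma_i^*(w,p)\lesssim(1+i)2^{in(r/p-1)}$. This proves the last inequality in \eqref{chain}.

We have $\sigma_2\le\sigma_1$ because $q(J,2)\ge q(J,1)$. If $k\in J$, then $q(J,1)\ge p_k'$. Apply Lemma~\ref{light}(b) to this factor, bound the others by their suprema, and note that $\Gamma_i\ge1$. We get $B_{1,i}\lesssim(1+i)^3\prod_k\Gamma_i^*(w_k,p_k)$, so $\sigma_1\le\sum_k\gamma(w_k,p_k)$. In the other direction, Lemma~\ref{light}(b) gives
\begin{equation}\label{single}
\sup_R\prod_k\Gamma_i(w_k,p_k;R)\lesssim(1+i)^mB_{2,i}.
\end{equation}
Thus $\gamma(w_k,p_k)\le\sigma_2$. Finally, by \eqref{RH},
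\[\frac{|P|}{|R|}\Big(\frac{\ow(R)}{\ow(P)}\Big)^{1/p}\approx\Big(\frac{|R|}{|P|}\Big)^{m-1}\prod_k\frac{|P|}{|R|}\Big(\frac{w_k(R)}{w_k(P)}\Big)^{1/p_k}.\]
Since $p'\ge p_k'$, we get $\Gamma_i(\ow,p;R)\lesssim2^{in(m-1)}\prod_k\Gamma_i(w_k,p_k;R)$, and \eqref{single} applies.
\end{proof}

The formula in Remark~\ref{simple} follows from \eqref{single} and Lemma~\ref{light}(b), since in that case $q(J,1)=\infty$ whenever $|J|\ge2$.

\subsection*{Weighted Hardy spaces}
Let $\M$ be the grand maximal operator, of an order that is large compared with all other parameters, and let $\|f\|_{H^p(w)}=\|\M f\|_{L^p(w)}$; see \cite{ST}. For large $N$, $\A_N$ is dense in $H^p(w)$. For $f\in L^2$ we have $|f|\lesssim\M f$, and by \cite[Theorem 1.4]{Bui},
\begin{equation}\label{LP}
\|f\|_{H^p(w)}\lesssim\Big\|\Big(\sum_{j\in\mathbb Z}|\varphi_j*f|^2\Big)^{1/2}\Big\|_{L^p(w)}.
\end{equation}
Here $\varphi_j=2^{jn}\varphi(2^j\cdot)$, and $\widehat\varphi$ is smooth, supported in $\{1/2\le|\xi|\le2\}$ and non-zero on $\{3/5\le|\xi|\le5/3\}$.

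If $b$ is supported in $3R$, $\av{|b|}_{3R}\le1$, and the moments of $b$ vanish through order $s$, then Taylor's formula gives
\begin{equation}\label{Mb}
\M b\lesssim\chi_{9R}Mb+(M\chi_R)^{(n+s+1)/n}.
\end{equation}
With \eqref{FS}, this shows that for large $N$ and $a_P\in\A_N$ with $|a_P|\le\chi_{CP}$,
\begin{equation}\label{synth}
\Big\|\sum_P\lambda(P)a_P\Big\|_{H^p(w)}\lesssim\|\lambda\|_{p,1,w}.
\end{equation}

\begin{lemma}\label{atomic}
Let $f\in\A_0$ and $N\ge0$. Then $f=\sum_{P\in\D}\lambda(P)a_P$, where $\lambda\ge0$, $a_P\in\A_N$ and $|a_P|\le\chi_{3P}$. The series converges unconditionally in $L^u$ for $1<u<\infty$, and $\|\lambda\|_{p,t,w}\lesssim\|f\|_{H^p(w)}$ for each $0<t<\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal W_l$ be the dyadic Whitney decomposition of $\{\M f>2^l\}$; it is empty for large $l$. The standard construction \cite[Chapter III, \S2]{Stein} gives $f=\sum_l\sum_{Q\in\mathcal W_l}A_{l,Q}$, with $A_{l,Q}\in\A_N$ and $|A_{l,Q}|\lesssim2^l\chi_{CQ}$. Assign each $Q$ to its ancestor $P$ a fixed number of generations up, chosen so that $CQ\subset3P$. For each $l$, boundedly many $Q\in\mathcal W_l$ are assigned to a given $P$. The terms assigned to $P$ therefore add up to $\lambda(P)a_P$, where $\lambda(P)$ is a constant times the largest $2^l$ that occurs. Since $\sum_l\sum_{Q\in\mathcal W_l}2^{lt}\chi_Q\lesssim(\M f)^t$, the norm estimate follows from \eqref{FS}. Its unweighted case with $t=1$, $p=u$ gives dominated convergence in $L^u$.
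\end{proof}

By \cite[Theorem 3]{GT}, an $m$-CZO is bounded from $L^{2m}\times\dots\times L^{2m}$ to $L^2$, and for each $k$ and $1<u<\infty$,
\begin{equation}\label{local}
\|T(\vec f)\|_u\lesssim\|f_k\|_u\prod_{l\ne k}\|f_l\|_\infty\qquad(f_1,\dots,f_m\in L^\infty_c).
\end{equation}
We write $T:\prod_kH^{p_k}(w_k)\to X$ if $\|T(\vec f)\|_X\lesssim\prod_k\|f_k\|_{H^{p_k}(w_k)}$ for all $f_k\in\A_N$, with $N$ large. Each of our target norms is lower semicontinuous under convergence in $L^2$, by Fatou's lemma. So by Lemma~\ref{atomic} and \eqref{synth} the choice of $N$ is immaterial, and it suffices to estimate $T$ on finite partial sums of the atomic decompositions.

\section{Auxiliary results}\label{sec3}

\subsection*{Averaging operators}
Fix $w\in A_\infty$ and $0<p<\infty$. For a non-negative sequence $c$ define
\[S_ic(R)=\sum_{P\in\D_i(R)}c(P)\frac{|P|}{|R|},\qquad Z_i^rc(R)=\bigg(\sum_{P\in\D_i(R)}c(P)^r\frac{w(P)}{w(R)}\bigg)^{1/r}.\]
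H\"older's inequality on the light cubes, and \eqref{heavy} on the others, give
\begin{equation}\label{split}
S_ic\le\Gamma_i^\flat(w,p;\cdot)\,Z_i^pc+CZ_i^1c,
\end{equation}
where the last term is absent if $p\le1$.

\begin{lemma}\label{shift}
\begin{enumerate}
\item[(a)] If $r=p=\tau$, or if $0<r<p$ and $r\le\tau<\infty$, then $\|Z_i^rc\|_{p,\tau,w}\lesssim(1+i)^{1/r}\|c\|_{p,\tau,w}$.
\item[(b)] If $\tau\in\{1,2\}$ and $\gamma'>\gamma(w,p)$, then $\|S_ic\|_{p,\tau,w}\lesssim2^{i\gamma'}\|c\|_{p,\tau,w}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By taking $r$-th powers we may assume $r=1$. Each $P$ lies in $\D_i(R)$ for at most $3^n(1+i)$ cubes $R$, which settles the case $p=\tau=1$. If $\tau=1<p$, then for $g\ge0$,
\[\sum_RZ_i^1c(R)\int_Rgw\lesssim(1+i)\sum_Pc(P)\int_P(M_wg)\,w,\]
and we conclude by duality. If $\tau,p>1$, let $F_j=\sum_{\ell(P)=2^{-j}}c(P)\chi_P$. When $\ell(R)=2^{-j}$ we have $Z_i^1c(R)\lesssim\sum_{l=0}^i\inf_RM_wF_{j+l}$. Now use the fact that $M_w$ is bounded on $L^p(w;\ell^\tau)$, because $w$ is doubling \cite[Theorem 1.2]{GLY}.

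(b) If $p\le\tau$, take $r<p$. By H\"older's inequality $S_ic\le\Gamma_i^*(w,r)Z_i^rc$. By doubling and $r'\ge p'$, we have $\Gamma_i^*(w,r)\lesssim2^{Ci(1/r-1/p)}\Gamma_i^*(w,p)$. Apply (a) with $r$ close to $p$.

If $p>\tau$, use \eqref{split}. Part (a) controls $Z_i^1c$. Let $1/q=1/\tau-1/p$, so that $q\ge p'$. By Lemmas~\ref{carleson} and~\ref{light}(b) and part (a),
\[\|\Gamma_i^\flat Z_i^pc\|_{p,\tau,w}\lesssim\|\Gamma_i^\flat\|_{\Car_q}\|Z_i^pc\|_{p,p,w}\lesssim(1+i)^4\Gamma_i^*(w,p)\|c\|_{p,\tau,w}.\qedhere\]
\end{proof}

\begin{lemma}\label{sums}
Let $s=\lfloor\gamma(w,p)\rfloor$. Consider finitely many $\mu_j\ge0$, $R_j\in\D$ and functions $b_j$, where $b_j$ is supported in $3R_j$ and has vanishing moments through order $s$. Put $c(R)=\sum_{j:R_j=R}\mu_j$ and $g=\sum_j\mu_jb_j$.
\begin{enumerate}
\item[(a)] If $\av{|b_j|^u}_{3R_j}\le1$, with $u$ as in \eqref{GK}, then $\|g\|_{H^p(w)}\lesssim\|c\|_{p,1,w}$.
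\item[(b)] If $|b_j|\le1$ and $|b_j(x)-b_j(x')|\le(|x-x'|/\ell(R_j))^\epsilon$ for a fixed $0<\epsilon\le1$, then $\|g\|_{H^p(w)}\lesssim\|c\|_{p,2,w}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply \eqref{Mb}. The terms $\chi_{9R_j}Mb_j$ are handled by \eqref{GK} and the boundedness of $M$ on $L^u$. Passing from each cube to its $i$-th ancestor, we bound the remaining terms by
\[\sum_Rc(R)(M\chi_R)^{(n+s+1)/n}\lesssim\sum_{i\ge0}2^{-i(s+1)}\sum_QS_ic(Q)\chi_{3Q}.\]
Since $s+1>\gamma(w,p)$, Lemma~\ref{shift}(b) applies.

(b) Let $\omega_R(x)=(1+\dist(x,R)/\ell(R))^{-U}$ with $U$ large. If $\ell(R_j)\ge2^{-\nu}$, estimate $\varphi_\nu*b_j$ using $\int\varphi=0$ and the H\"older condition. Otherwise use the moments of $b_j$ and Taylor's formula for $\varphi$. This gives
\[|\varphi_\nu*g|\lesssim\sum_{i\ge0}2^{-i\epsilon}\sum_{\ell(R)=2^{i-\nu}}c(R)\omega_R+\sum_{i\ge1}2^{-i(s+1)}\sum_{\ell(Q)=2^{-\nu}}S_ic(Q)\omega_Q.\]
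On a single generation, $(\sum d(R)\omega_R)^2\lesssim\sum d(R)^2(M\chi_R)^{U/n}$ by Cauchy--Schwarz. So by \eqref{FS}, the $L^p(w;\ell^2)$ norms of the $i$-th terms are at most constant multiples of $2^{-i\epsilon}\|c\|_{p,2,w}$ and $2^{-i(s+1)}\|S_ic\|_{p,2,w}$. We conclude by \eqref{LP} and Lemma~\ref{shift}(b).
\end{proof}

\subsection*{Estimates for $m$-CZOs}
In this subsection distances are taken in the maximum norm. Given dyadic cubes $\vec P=(P_1,\dots,P_m)$, let $P_*$ be the first of smallest size, with side $\ell$ and center $x_*$. Let $R_i=R_i(\vec P)$ be the dyadic ancestor of $P_*$ of side $\ell_i=2^i\ell$. Define
\[i_0(\vec P)=\min\{i\ge3:\dist(P_*,3P_k)\le\ell_i/4\text{ for all }k\},\qquad \pi_i(\vec P)=\prod_{k=1}^m\min\Big(1,\frac{|P_k|}{|R_i|}\Big).\]
Observe that $\pi_3\approx1$ and that
\begin{equation}\label{concave}
\pi_{i+1}=2^{-n\nu_i}\pi_i,\qquad\nu_i=\#\{k:\ell(P_k)\le\ell_i\}.
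\end{equation}
The numbers $\nu_i\ge1$ are non-decreasing and eventually equal $m$.

\begin{lemma}\label{pieces}
Let $T$ have regularity $\sigma\le N$, and let $a_k\in\A_N$ satisfy $|a_k|\le\chi_{3P_k}$.
\begin{enumerate}
\item[(a)] $T(\vec a)=\sum_{i\ge i_0}2^{-i\sigma}\pi_ib_i$ in $L^2$, where $\supp b_i\subset3R_i$ and $\av{|b_i|^u}_{3R_i}\lesssim1$ for each $u<\infty$.
\item[(b)] Let $0<\sigma'<\sigma$ be a non-integer and let $0\le s<(m-1)n+\sigma'$. Suppose that the moments of $T(\vec a)$ vanish through order $s$. Then {\rm(a)} holds with $\sigma'$ in place of $\sigma$, and with functions $b_i$ whose moments vanish through order $s$. For $i\ge4$ they satisfy $|b_i|\lesssim1$ and $|b_i(x)-b_i(x')|\lesssim(|x-x'|/\ell_i)^\epsilon$, where $\epsilon>0$ depends only on $\delta,\sigma,\sigma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=T(\vec a)$. Take a smooth $\zeta$, equal to $1$ for $|x|\le1/2$ and to $0$ for $|x|\ge1$, and put $\zeta_i(x)=\zeta((x-x_*)/\ell_i)$. Let $g_{i_0}=g\zeta_{i_0}$, and let $g_i=g(\zeta_i-\zeta_{i-1})$ for $i>i_0$. Then $\supp g_i\subset3R_i$. If $i_0=3$, then \eqref{local} gives $\|g_3\|_u\lesssim|P_*|^{1/u}$, as required.

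Now let $i\ge\max(i_0,4)$, and let $x$ be within $\ell_i/20$ of the support of the cutoff that defines $g_i$. We claim that $\Delta(x,\vec y)\gtrsim\ell_i$ whenever $y_k\in3P_k$ for all $k$. If $i>i_0$, then $|x-x_*|\ge\ell_i/5$, so $\dist(x,3P_*)\ge\ell_i/10$. If $i=i_0$, minimality gives a $k$ with $\dist(3P_*,3P_k)\ge\ell_i/16$. This proves the claim. Splitting into the regions where $\Delta\approx\ell_j$, we get for $t>0$
\[\int_{3P_1\times\dots\times3P_m}\Delta(x,\vec y)^{-mn-t}\,d\vec y\lesssim\sum_{j\ge i}\ell_j^{-t}\pi_j\lesssim\ell_i^{-t}\pi_i.\]
Fix all variables except the one in $3P_*$. If $\Delta\ge C\ell$, subtract from $K$ its Taylor polynomial of degree $L$ at $x_*$ in that variable. By \eqref{reg}, the remainder is $O(\ell^\sigma\Delta^{-mn-\sigma})$. Otherwise $\Delta\approx\ell$, and $K$ itself obeys this bound. Hence
\begin{equation}\label{size}
|g(x)|\lesssim2^{-i\sigma}\pi_i,
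\end{equation}
which proves (a).

For (b), \eqref{standard} and the same integral estimate give $|g(x)-g(x')|\lesssim(|x-x'|/\ell_i)^\delta\pi_i$ for two such points with $|x-x'|\le c\ell_i$. We may assume $\delta\le1$. Take a geometric mean with \eqref{size} and put $\epsilon=\delta(1-\sigma'/\sigma)$. For $i\ge4$, the function $g_i/(2^{-i\sigma'}\pi_i)$ then satisfies the size and H\"older bounds in (b).

It remains to correct the moments. For $|\beta|\le s$ let
\[m_{\beta,i}=\sum_{j=i_0}^i\int(x-x_*)^\beta g_j=-\sum_{j>i}\int(x-x_*)^\beta g_j.\]
The $j$-th integral is $O(t_j)$, where $t_j=2^{-j\sigma'}\pi_j\ell_j^{n+|\beta|}$. By \eqref{concave},
\[\log_2(t_{j+1}/t_j)=n+|\beta|-\sigma'-n\nu_j.\]
This is non-increasing in $j$, and its absolute value is at least $\dist(\sigma',\mathbb Z)>0$. If it is positive at $j=i$, the first formula for $m_{\beta,i}$ is dominated by an increasing geometric series. If it is negative, the second is dominated by a decreasing one. In both cases $|m_{\beta,i}|\lesssim t_i$.

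Choose smooth $\eta_\beta$, supported in $\{|x|\le1\}$, with $\int x^\alpha\eta_\beta=\delta_{\alpha\beta}$ for $|\alpha|,|\beta|\le s$. Put $h_{i_0-1}=0$ and, for $i\ge i_0$,
\[h_i(x)=\sum_{|\beta|\le s}m_{\beta,i}\,\ell_i^{-n-|\beta|}\eta_\beta\Big(\frac{x-x_*}{\ell_i}\Big),\qquad b_i=\frac{g_i-h_i+h_{i-1}}{2^{-i\sigma'}\pi_i}.\]
The moments of $b_i$ vanish through order $s$. Since $|h_i|+\ell_i|\nabla h_i|\lesssim2^{-i\sigma'}\pi_i$ and $\pi_{i-1}\approx\pi_i$, the required bounds hold. The partial sums of the series are $g\zeta_i-h_i$, and these tend to $g$ in $L^2$.
\end{proof}

Let $f_k=\sum_P\lambda_k(P)a_{k,P}$ be as in Lemma~\ref{atomic}. For $i\ge3$ define
\begin{equation}\label{ei}
e_i(R)=\sum_{\vec P:\ i_0(\vec P)\le i,\ R_i(\vec P)=R}\pi_i(\vec P)\prod_k\lambda_k(P_k).
\end{equation}
The next lemma is the main estimate of the paper.

\begin{lemma}\label{model}
For $\tau\in\{1,2\}$, we have $\|e_i\|_{p,\tau,\ow}\lesssim(1+i)^{m+1/p}B_{\tau,i}\prod_k\|f_k\|_{H^{p_k}(w_k)}$.
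\end{lemma}

\begin{proof}
Let $\vec P$ occur in \eqref{ei}. By the definition of $i_0$, if $\ell(P_k)\le\ell(R)/4$ then $P_k\in\D_i(R)$, and otherwise $R\subset9P_k$. The cube $P_*$ is of the first kind. So with $F_k=\sum_P\lambda_k(P)\chi_{9P}$,
\[e_i(R)\le\sum_kS_i\lambda_k(R)\prod_{l\ne k}\Big(S_i\lambda_l(R)+\inf_RF_l\Big).\]
Form the operators $Z^r_i$ with the weight $w_k$. Put $d_k=Z_i^{p_k}\lambda_k$. Put $z_k=Z_i^1\lambda_k$ if $p_k>1$, and $z_k=0$ otherwise. Let $G_k=F_k+\sum_Rz_k(R)\chi_R$. By Lemmas~\ref{atomic} and~\ref{shift}(a),
\[\|d_k\|_{p_k,p_k,w_k}\lesssim(1+i)^{1/p_k}\|f_k\|_{H^{p_k}(w_k)},\qquad\|G_k\|_{L^{p_k}(w_k)}\lesssim(1+i)\|f_k\|_{H^{p_k}(w_k)}.\]
Insert \eqref{split} and expand the products. This gives
\[e_i(R)\lesssim\sum_kz_k(R)\prod_{l\ne k}\inf_RG_l+\sum_{J\ne\emptyset}d_J(R)\prod_{k\in J}\Gamma_i^\flat(w_k,p_k;R),\]
where $d_J(R)=\prod_{k\in J}d_k(R)\prod_{l\notin J}\inf_RG_l$.

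If we multiply the first sum by $\chi_R$ and add over $R$, we get at most $m\prod_kG_k$. This is controlled by H\"older's inequality.

For the term indexed by $J$, apply Lemma~\ref{carleson} with $q=q(J,\tau)$. Then $t=\max(\tau,p_J)$, so this term has norm at most $CB_{\tau,i}\|d_J\|_{p,p_J,\ow}$. H\"older's inequality, first in $R$ and then in $x$, gives
\[\|d_J\|_{p,p_J,\ow}\le\prod_{k\in J}\|d_k\|_{p_k,p_k,w_k}\prod_{l\notin J}\|G_l\|_{L^{p_l}(w_l)}.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec4}

\subsection*{Sufficiency}
Replace each $f_k$ by a finite partial sum of its atomic decomposition, with $N\ge\sigma$. Expand $T(\vec f)$ by multilinearity and apply Lemma~\ref{pieces}(a) to each term. By \eqref{GK},
\[\|T(\vec f)\|_{L^p(\ow)}\lesssim\Big\|\sum_{i\ge3}2^{-i\sigma}e_i\Big\|_{p,1,\ow}.\]
With $\rho=\min(p,1)$, Lemma~\ref{model} now gives
\begin{equation}\label{dini}
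\|T(\vec f)\|_{L^p(\ow)}\lesssim\Big(\sum_{i\ge3}\big[(1+i)^{m+1/p}2^{-i\sigma}B_{1,i}\big]^\rho\Big)^{1/\rho}\prod_k\|f_k\|_{H^{p_k}(w_k)}.
\end{equation}
The series converges when $\sigma>\sigma_1$. This proves (a).

\subsection*{Necessity}
All our examples are assembled by means of the following lemma. In it, $X$ may be any of our target spaces, and the domain may be a product of weighted or of variable Hardy spaces.

\begin{lemma}\label{baire}
Let $T_1,T_2,\dots$ be uniformly bounded from $L^{2m}\times\dots\times L^{2m}$ to $L^2$. Suppose that the kernel of each is a finite sum $\sum_R|R|^{-m}\Theta_R(z)$ over distinct dyadic cubes. Suppose also that, with uniform constants, $\supp\Theta_R\subset(CR)^{m+1}$ and
\[|\partial^\alpha\Theta_R|\lesssim2^{i_R(|\alpha|-\sigma)}\ell(R)^{-|\alpha|}\qquad(|\alpha|\le\lceil\sigma\rceil)\]
for some $i_R\ge0$. If the norms of the $T_\nu$ from the product of Hardy spaces into $X$ are unbounded, then some $m$-CZO $T$ of regularity $\sigma$ does not map this product into $X$. If $|\beta|<(m-1)n+\sigma$ and every $T_\nu$ satisfies \eqref{can}, with the same $N\ge\sigma$, then so does $T$.
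\end{lemma}

\begin{proof}
Rescale $R$ to unit size. The derivatives of $\Theta_R$ of order at most $L$ are then bounded. Those of order $L$ have increments at most $C\min(2^{i_R(L-\sigma)},2^{i_R(L+1-\sigma)}|h|)\lesssim|h|^{\sigma-L}$. Near a point $z$, only cubes with $\ell(R)\gtrsim\Delta(z)$ contribute, and there are boundedly many of each size. Summing geometric series, we get \eqref{standard} and \eqref{reg} uniformly in $\nu$, with $\delta=\min(\sigma,1)$.

So $T^t=\sum_\nu t_\nu T_\nu$ is an $m$-CZO of regularity $\sigma$ for every $t\in\ell^1$. It inherits \eqref{can}, because $\sup_\nu\|x^\beta T_\nu(\vec a)\|_1<\infty$ by Lemma~\ref{pieces}(a). For each $j$, the set of $t$ for which $T^t$ has norm at most $j$ into $X$ is closed, by lower semicontinuity. If these sets covered $\ell^1$, Baire's theorem would show that one of them contains a ball. The norms of the $T_\nu$ would then be bounded.
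\end{proof}

For a function $\theta$ and $P=x_P+\ell(P)[0,1)^n$, write $\theta_P(x)=\theta((x-x_P)/\ell(P))$. Fix a large $N>(m-1)n+\sigma+1$. Let $\psi\in\A_N\cap C^N$ be a real tensor product Daubechies wavelet \cite{Dau}, so that $\int\psi_P\psi_Q=|P|\delta_{PQ}$. Let $\phi$ be smooth, with $\chi_{[0,1]^n}\le\phi\le\chi_{[-1,2]^n}$. Since $|\psi|\gtrsim1$ on some cube, Khintchine's inequality and \eqref{FS} show that for each finitely supported sequence $d\ge0$ there are signs $\varepsilon_R$ with
\begin{equation}\label{signs}
\Big\|\sum_R\varepsilon_Rd(R)\psi_R\Big\|_{L^p(\ow)}\gtrsim\|d\|_{p,2,\ow}.
\end{equation}

The case $\tau=1$ of the next result is Theorem~\ref{thm1}(b).

\begin{proposition}\label{lower}
Let $\tau\in\{1,2\}$ and $0<\sigma<\sigma_\tau$. Then some $m$-CZO of regularity $\sigma$ does not map $\prod_kH^{p_k}(w_k)$ into $L^p(\ow)$. If $\tau=2$, it may be chosen to satisfy \eqref{can} for all $|\beta|<(m-1)n+\sigma$.
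\end{proposition}

\begin{proof}
Fix $i$ with $B:=B_{\tau,i}-1>0$, and let $J$ attain the maximum in the definition of $B_{\tau,i}$. Put $q=q(J,\tau)$ and $c(R)=\prod_{k\in J}\Gamma_i^\flat(w_k,p_k;R)$, so that $\|c\|_{\Car_q}=B$. Write $\Li^k(R)$ for the family $\Li_i(R)$ associated with $(w_k,p_k)$.

\emph{Step 1: the cubes.} If $q=\infty$, choose $Q$ with $c(Q)\ge B/2$, and let $\mathcal R=\{Q\}$ and $h(Q)=1$. If $q<\infty$, choose $Q$ and a finite family $\mathcal R$ of its dyadic subcubes such that $h=(c/B)^q$ is positive on $\mathcal R$ and $\sum_{\mathcal R}h(R)|R|\ge|Q|/2$. Set $h=0$ outside $\mathcal R$. In both cases $\|h\|_{\Car_1}\le1$ and
\begin{equation}\label{ch}
c\,h^{1/p_J}\ge\tfrac12Bh^{1/\tau}.
\end{equation}
Let $H=\sum_Rh(R)\chi_R$. Lemma~\ref{carleson} with $t=\infty$ gives $\av{H^2}_Q\lesssim1$ and $\int Hw_k\lesssim w_k(Q)$. Since $\av H_Q\ge1/2$, it follows that $H\ge1/4$ on a fixed proportion of $Q$. Hence
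\begin{equation}\label{hbounds}
\sum_Rh(R)w_k(R)\lesssim w_k(Q),\qquad\|h^{1/\tau}\|_{p,\tau,\ow}\gtrsim\ow(Q)^{1/p}.
\end{equation}
For $k\in J$, the family $\mathcal P_k=\bigcup_{R\in\mathcal R}\Li^k(R)$ is $C(1+i)^2$-Carleson. Indeed, if $q=\infty$ it occupies only $i+1$ generations. If $q<\infty$, then $p_k>1$ and Lemma~\ref{light}(a) applies.

\emph{Step 2: the operator.} Let $\Phi_{k,R}=\sum_{P\in\Li^k(R)}\psi_P$ for $k\in J$, and $\Phi_{k,R}=\phi_R$ for $k\notin J$. Let $\theta=\phi$ if $\tau=1$, and $\theta=\psi$ if $\tau=2$. For signs $\varepsilon_R$ to be chosen, put
\[T_i(\vec f)=(1+i)^{-m-2}2^{-i\sigma}\sum_{R\in\mathcal R}\varepsilon_R\theta_R\prod_{k=1}^m\frac1{|R|}\int f_k\Phi_{k,R}.\]
Since $|\partial^\alpha\Phi_{k,R}|\lesssim(1+i)2^{i|\alpha|}\ell(R)^{-|\alpha|}$, the kernel is as in Lemma~\ref{baire}, with $i_R=i$. To check boundedness, fix $k_0\in J$ and $g\in L^2$, and let $F=Mg\prod_kMf_k$. Expand $\Phi_{k_0,R}$ and use \eqref{packing}:
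\[\Big|\int T_i(\vec f)g\Big|\lesssim(1+i)^{-3}\sum_{R\in\mathcal R}\sum_{P\in\Li^{k_0}(R)}|P|\inf_PF\lesssim\int F\lesssim\|g\|_2\prod_k\|f_k\|_{2m}.\]
If $\tau=2$, then $T_i$ satisfies \eqref{can} for $|\beta|\le N$.

\emph{Step 3: the functions.} Let $k\in J$. For each $R\in\mathcal R$, the case of equality in H\"older's inequality provides numbers $\mu_{P,R}\ge0$, $P\in\Li^k(R)$, with
\[\sum_P\mu_{P,R}^{p_k}w_k(P)=h(R)w_k(R),\qquad\sum_P\mu_{P,R}\frac{|P|}{|R|}=\Gamma_i^\flat(w_k,p_k;R)h(R)^{1/p_k}.\]
(If $p_k\le1$, a single $P$ is used.) Put $f_k=\sum_{P\in\mathcal P_k}(\max_R\mu_{P,R})\psi_P$. By \eqref{synth}, \eqref{packing}, \eqref{hbounds} and orthogonality,
\[\|f_k\|_{H^{p_k}(w_k)}\lesssim(1+i)^2w_k(Q)^{1/p_k},\qquad\frac1{|R|}\int f_k\Phi_{k,R}\ge\Gamma_i^\flat(w_k,p_k;R)h(R)^{1/p_k}.\]
For $k\notin J$, take $f_k\in\A_N$ with $f_k=1$ on $3Q$ and $|f_k|\lesssim\chi_{5Q}$. Then $\|f_k\|_{H^{p_k}(w_k)}\lesssim w_k(Q)^{1/p_k}$ and $|R|^{-1}\int f_k\Phi_{k,R}\ge1$.

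By \eqref{ch}, $T_i(\vec f)=\sum_R\varepsilon_Rd(R)\theta_R$ with $d\gtrsim(1+i)^{-m-2}2^{-i\sigma}Bh^{1/\tau}$. If $\tau=1$, take all signs positive; if $\tau=2$, choose them by \eqref{signs}. Then \eqref{hbounds} and \eqref{RH} give
\[\|T_i(\vec f)\|_{L^p(\ow)}\gtrsim(1+i)^{-3m-2}2^{-i\sigma}(B_{\tau,i}-1)\prod_k\|f_k\|_{H^{p_k}(w_k)}.\]
Since $\sigma<\sigma_\tau$, the factor in front is unbounded in $i$, and Lemma~\ref{baire} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec5}

For (a), choose a non-integer $\sigma'\in(\sigma_2,\sigma)$. By Lemma~\ref{indices}, $s<(m-1)n+\sigma'$. Use atoms of an order $N\ge\sigma$ for which \eqref{can} holds, and pass to finite partial sums as before. Expand each $T(\vec a)$ by Lemma~\ref{pieces}(b). Apply Lemma~\ref{sums}(a) to the pieces with $i=3$, and Lemma~\ref{sums}(b) to those with $4\le i\le I$. Letting $I\to\infty$, we obtain
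\[\|T(\vec f)\|_{H^p(\ow)}\lesssim\|e_3\|_{p,1,\ow}+\Big\|\sum_{i\ge4}2^{-i\sigma'}e_i\Big\|_{p,2,\ow}.\]
We have $B_{1,3}<\infty$ and $\sigma'>\sigma_2$. So by Lemma~\ref{model}, the right side is at most $C\prod_k\|f_k\|_{H^{p_k}(w_k)}$.

Part (b) is Proposition~\ref{lower} with $\tau=2$, since $\|g\|_{L^p(\ow)}\lesssim\|g\|_{H^p(\ow)}$ for $g\in L^2$.

For (c), note that $s<\gamma(\ow,p)$. Take $\theta\in C_c^\infty$ whose moments of order less than $s$ vanish and with $\int x_1^s\theta=1$. Given $i$, the definition of $\Gamma_i^*$ provides a cube $R$, a single generation $\mathcal P\subset\D_i(R)$ and numbers $\mu_P\ge0$ such that
\[\sum_{P\in\mathcal P}\mu_P^p\,\ow(P)=\ow(R),\qquad\sum_{P\in\mathcal P}\mu_P\frac{|P|}{|R|}\gtrsim\frac{\Gamma_i^*(\ow,p)}{1+i}.\]
Define
\[T_i(\vec f)=\sum_{P\in\mathcal P}\theta_P\prod_k\frac1{|P|}\int f_k\psi_P,\qquad f_k=\sum_{P\in\mathcal P}\Big(\frac{\mu_P^p\,\ow(P)}{w_k(P)}\Big)^{1/p_k}\psi_P.\]
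For arbitrary inputs $|T_i(\vec f)|\lesssim\prod_kMf_k$. So the $T_i$ are as in Lemma~\ref{baire}, with $i_P=0$, and they satisfy \eqref{can} for $|\beta|<s$. For our choice of $f_k$, \eqref{synth} gives $\|f_k\|_{H^{p_k}(w_k)}\lesssim\ow(R)^{1/p_k}$. By \eqref{RH}, $T_i(\vec f)=\sum_P\mu'_P\theta_P$ with $\mu_P'\approx\mu_P$.

Test this function against a bump adapted to $R$ that equals $((x_1-(x_R)_1)/\ell(R))^s$ on the supports of all the $\theta_P$. We find that on $R$,
\[\M(T_i(\vec f))\gtrsim2^{-is}\sum_{P\in\mathcal P}\mu_P\frac{|P|}{|R|}.\]
The norm of $T_i$ into $H^p(\ow)$ is thus at least $c\,2^{-is}\Gamma_i^*(\ow,p)/(1+i)$. This is unbounded in $i$, and Lemma~\ref{baire} completes the proof.\qed

\section{The endpoint: proof of Theorem~\ref{thm3}}\label{sec6}

Theorem~\ref{thm1} and \eqref{chain} show that (i) implies (ii), and clearly (ii) implies (iii). From now on let $w_k=|x|^{n(r_k-1)}$, $d_k=nr_k/p_k$ and $d=\sum_kd_k$. Then $\ow=|x|^{pd-n}$.

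To show that (iii) implies (i), we may assume that $J=\{k:d_k>n\}$ is non-empty. Regularity is monotone in $\sigma$, so it suffices to find an unbounded operator of regularity $\sigma=\sum_{k\in J}(d_k-n)$. Let $Q_l=[0,2^l)^n$ and
\[T_\nu(\vec f)=\sum_{l=1}^\nu\varepsilon_l2^{-l\sigma}\psi_{Q_l}\prod_{k\in J}\frac1{|Q_l|}\int f_k\psi_{Q_0}\ \prod_{k\notin J}\frac1{|Q_l|}\int f_k\psi_{Q_l}.\]
Since $|T_\nu(\vec f)|\lesssim\prod_kMf_k$, these operators are as in Lemma~\ref{baire}, with $i_{Q_l}=l$. Take $f_k=\psi_{Q_0}$ for $k\in J$, and $f_k=\sum_{l=1}^\nu2^{-ld_k}\psi_{Q_l}$ for $k\notin J$. By \eqref{synth}, their Hardy space norms are $O(1)$ and $O(\nu^{1/p_k})$ respectively. By orthogonality,
\[T_\nu(\vec f)=\sum_{l=1}^\nu\varepsilon_l2^{-ld}\psi_{Q_l}.\]
With signs chosen by \eqref{signs}, this has $L^p(\ow)$ norm at least $c\nu^{1/p}$. So the norm of $T_\nu$ is at least $c\nu^{1/p_J}$, and Lemma~\ref{baire} gives the required operator.

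We turn to the last assertion. If $d<n$, then $p>1$ and $\ow\in A_p$. Hence $H^p(\ow)=L^p(\ow)$, and the cancellation condition is empty. Let $d\ge n$. By \eqref{chain}, $\gamma(\ow,p)\le d-n$, so the condition is sufficient by Theorem~\ref{thm2}(a).

Conversely, suppose that $g=T(\vec a)$ has $\int y^\beta g(y)\,dy\ne0$ for some $|\beta|\le d-n$. The integral converges absolutely, because $d-n<(m-1)n+\sigma$. Test $g$ against $(y/|x|)^\beta\zeta(y/|x|)$, with $\zeta$ as in Lemma~\ref{pieces}. By dominated convergence, $\M g(x)\gtrsim|x|^{-n-|\beta|}$ for large $|x|$. Hence $g\notin H^p(\ow)$.\qed

\begin{remark}\label{endpoint}
For other weights the endpoint estimate can hold. Let $m=2$, $p_1=p_2=1$ and $a>0$. Put $\omega(t)=t^a\log^4(e/t)$, $w_1(x)=\omega(\min(|x|,1))$, and $w_2(x)=w_1(x-v)$ with $v=(1,0,\dots,0)$. Then
\[\av{w_1}_Q\approx\sup_Qw_1\approx\omega\big(\min(1,\ell(Q)+\dist(0,Q))\big).\]
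So $w_k\in A_\infty$ and $\Gamma_i(w_k,1;R)\lesssim2^{ia}$ for all $R$. If $\ell(R)\le1/16$, then $3R$ is at distance at least $1/4$ from $0$ or from $v$, so one of the two factors $\Gamma_i(w_k,1;R)$ is $O(1)$. If $\ell(R)>1/16$, both are $O(1/\omega(2^{-i}))$, and this is attained for $R=[0,1)^n$. Thus $B_{1,i}\approx2^{2ia}(1+i)^{-8}$ and $\sigma_1=2a$. The series in \eqref{dini} converges at $\sigma=2a$. Hence every $2$-CZO of regularity exactly $\sigma_1$ maps $H^1(w_1)\times H^1(w_2)$ into $L^{1/2}(\ow)$.
\end{remark}

\section{Variable Hardy spaces: proof of Theorem~\ref{thm4}}\label{sec7}

Recall that $\|f\|_{L^{q(\cdot)}}$ is the infimum of those $t>0$ with $\int|f(x)/t|^{q(x)}dx\le1$, and that $\|f\|_{H^{q(\cdot)}}=\|\M f\|_{L^{q(\cdot)}}$. H\"older's inequality and Fatou's lemma hold in this scale \cite{CF}, and $\A_N$ is dense in $H^{q(\cdot)}$ for large $N$ \cite{CW,NS}. For log-H\"older exponents with $0<q_-\le q_+<\infty$, inequality \eqref{FS} holds in $L^{q(\cdot)}$ when $U>\max(1,1/q_-)$, and \eqref{GK} holds when $u>\max(1,q_+)$; see \cite[Section 4]{CMN2}. Consequently \eqref{synth}, and Lemma~\ref{atomic} with $t=1$, remain valid.

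Let $\sigma>\Sigma$. Choose $t_k>n(1/(q_k)_--1)_+$ so that $\sigma'=\sum_kt_k$ is a non-integer less than $\sigma$. If $q_->1$, then $H^{q(\cdot)}=L^{q(\cdot)}$ and only the Lebesgue estimate is needed. Otherwise let $s=\lfloor n(1/q_--1)\rfloor$. Then
\[s\le(m-1)n+\Sigma<(m-1)n+\sigma',\qquad(n+s+1)/n>1/q_-.\]
For the Lebesgue target use Lemma~\ref{pieces}(a) and \eqref{GK}. For the Hardy target use Lemma~\ref{pieces}(b), \eqref{Mb}, \eqref{GK} and \eqref{FS}. In both cases the norm of $T(\vec f)$ is at most $C\|G\|_{L^{q(\cdot)}}$, where
\[G=\sum_{\vec P}\prod_k\lambda_k(P_k)\sum_{i\ge i_0(\vec P)}2^{-i\sigma'}\pi_i(\vec P)\chi_{R_i(\vec P)}.\]
The coefficients in the inner sum decrease geometrically. If $i\ge i_0$ and $x\in R_i$, then $\dist(x,3P_k)\lesssim\ell(R_i)$ for every $k$. Since $P_*$ is the smallest cube,
\[2^{-i\sigma'}\pi_i\le\prod_k\min\Big(1,\frac{\ell(P_k)}{\ell(R_i)}\Big)^{n+t_k}\lesssim\prod_kM\chi_{P_k}(x)^{1+t_k/n}.\]
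Therefore $G\lesssim\prod_k\sum_P\lambda_k(P)(M\chi_P)^{1+t_k/n}$. As $1+t_k/n>\max(1,1/(q_k)_-)$, H\"older's inequality and \eqref{FS} give $\|G\|_{L^{q(\cdot)}}\lesssim\prod_k\|f_k\|_{H^{q_k(\cdot)}}$.

Now let $0<\sigma<\Sigma$ and $J=\{k:(q_k)_-<1\}$. Choose $u_k>(q_k)_-$, $k\in J$, with $\sum_{k\in J}n(1/u_k-1)>\sigma$. By continuity, $q_k(\cdot)\le u_k$ on some cube $V_k$. Fix $R\in\D$ such that $3R$ contains all the $V_k$. For large $i$, choose dyadic cubes $P_k\subset V_k$ of side $2^{-i}\ell(R)$ for $k\in J$, and let $P_k=R$ for $k\notin J$. Define
\[T_i(\vec f)=2^{-i\sigma}\psi_R\prod_k\frac1{|R|}\int f_k\psi_{P_k}.\]
These operators are as in Lemma~\ref{baire}, and they satisfy \eqref{can} for $|\beta|\le N$. Take $f_k=\psi_{P_k}$. For $k\in J$ we have $\|f_k\|_{H^{q_k(\cdot)}}\lesssim\|\chi_{P_k}\|_{L^{q_k(\cdot)}}\le|P_k|^{1/u_k}$. So the norm of $T_i$ into $L^{q(\cdot)}$ is at least
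\[c\,2^{-i\sigma}\prod_{k\in J}2^{in(1/u_k-1)},\]
which tends to infinity. Lemma~\ref{baire} gives an operator that does not map into $L^{q(\cdot)}$, and hence does not map into $H^{q(\cdot)}$.\qed

\end{document}
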